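\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aconv}{aconv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{The Daugavet equation: a sharp estimate\\ and the largest operator ideal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a Daugavet pair with inclusion map $J$. Shvidkoy proved that $\|J+T\|=1+\|T\|$ if $T$ fixes no copy of $\ell_1$. We show that every operator $T$ satisfies
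\[
\|J+T\|\ge 1+\|T\|-\sigma(T)\ge 1+\|T\|-2\rho(T),
\]
where $\rho(T)$ measures how well $T$ fixes $\ell_1$ and $\sigma(T)$ is a quantitative form of slicely countable determination. Both estimates are sharp.

The operators with $\sigma(T)=0$ form the largest operator ideal whose members satisfy the Daugavet equation on all Daugavet pairs. In particular, a separable space is slicely countably determined if and only if the equation holds for all operators on Daugavet spaces that factor through it. Finally, we construct an operator on a Daugavet space which fails the equation, factors through a space with an unconditional basis, and fixes only spaces that embed into $\ell_1$.
\end{abstract}

\section{Introduction.}

Consider real Banach spaces $X\subset Y$ and the inclusion $J:X\to Y$. An operator $T:X\to Y$ satisfies the \emph{Daugavet equation} if
\begin{equation}\label{DE}
\|J+T\|=1+\|T\|.
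\end{equation}
When all rank one operators do so, $(X,Y)$ is called a \emph{Daugavet pair}, and for $X=Y$ one speaks of a \emph{Daugavet space}.

On such pairs (\ref{DE}) extends far beyond rank one. The principal results are as follows.

i) The equation holds for strong Radon--Nikod\'ym operators \cite{kssw} and, by the main theorem of Shvidkoy's paper \cite{shv}, for operators fixing no copy of $\ell_1$. On a Daugavet space all these operators are narrow \cite{ksw}.

ii) On a Daugavet space it holds whenever the image of the unit ball is slicely countably determined (SCD) \cite{akmms}; a pointwise version is given in \cite{llmr}. Hereditary SCD operators are narrow \cite{akmms}, and so are their sums and the operators they majorize \cite{ks}.

iii) On $C[0,1]$ and on $L_1[0,1]$ it is enough that $T$ fix no copy of the space itself \cite{ww,pp}. For general Daugavet spaces it is not enough that $T$ fix no copy of $\ell_2$, since such a space may have the Schur property \cite{kw}.

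These are sufficient conditions, and they leave three questions. By how much can (\ref{DE}) fail for a given operator? How far can the ideals in i) and ii) be enlarged? And is there a common extension of i) and iii): must an operator failing (\ref{DE}) fix a copy of some Daugavet space? We answer all three.

In Section 2 we bound $1+\|T\|-\|J+T\|$ for an arbitrary operator (Theorem \ref{est}). Shvidkoy's theorem and the SCD theorems on equation (\ref{DE}) are cases in which the bound is zero. The estimate in terms of $\ell_1$ is optimal for all values of the parameters.

Section 3 contains the converse. If our index $\sigma(T)$ is positive, we build a Daugavet pair on which an operator factoring through $T$ fails (\ref{DE}). This identifies the largest operator ideal for which Shvidkoy's theorem is true (Theorem \ref{ideal}), and it turns the SCD condition into a characterization (Corollary \ref{scd}).

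In Section 4 we answer the third question in the negative. An operator failing (\ref{DE}) need not fix anything except subspaces of $\ell_1$ (Theorem \ref{example}). The same example is a pointwise unconditional sum of rank one operators. Here we use an idea of L\~oo and Perreau \cite{lp}, who recently found a non-SCD space with an unconditional basis.

We write $B(X)$ and $S(X)$ for the unit ball and the unit sphere, $\cL(X,Y)$ for the bounded operators, and $\aconv$ for the absolutely convex hull. A slice of a set is its non-empty intersection with an open half-space. An operator \emph{fixes a copy} of $Z$ if it is bounded below on a subspace isomorphic to $Z$.

\section{A sharp estimate and its first consequences.}

We use two indices.

\begin{definition}
Let $T\in\cL(E,F)$. For a bounded convex set $C\subset E$ and $x\in C$ put
\[
\sigma(T,C,x)=\inf_{(U_n)}\ \sup_{x_n\in U_n}\ \dist\bigl(Tx,\conv\{Tx_n:n\in\mathbb N\}\bigr),
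\]
where $(U_n)$ runs over the sequences of non-empty relatively weakly open subsets of $C$. Let $\sigma(T)$ be the supremum of $\sigma(T,C,x)$ over all separable convex $C\subset B(E)$ and all $x\in C$.

Let $\rho(T)$ be the supremum of those $c\ge0$ for which some sequence $(x_n)\subset B(E)$ satisfies $\|\sum a_nTx_n\|\ge c\sum|a_n|$ for all finitely supported $(a_n)$.
\end{definition}

Thus $\rho(T)=0$ means that $T$ fixes no copy of $\ell_1$. The index $\sigma$ is modelled on \cite{akmms,llmr}. A bounded convex set $C$ is \emph{SCD} if it has slices $S_n$ such that $C\subset\overline{\conv}\{x_n\}$ whenever $x_n\in S_n$ for all $n$. Relatively weakly open sets may be used here instead of slices \cite{akmms}. A separable space is SCD if all its bounded convex subsets are. Taking unions of countably many sequences $(U_n)$, we see that a separable space $E$ is SCD exactly when $\sigma(Id_E)=0$.

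For $X\subset Y$, $y\in Y$ and $\eps>0$ let
\[
D(y,\eps)=\{x\in B(X):\|y+x\|>\|y\|+1-\eps\}.
\]
The next lemma is known: part (b) is from \cite{kssw} and part (c) from \cite[Section 2]{shv}. It is stated there for $\|y\|=1$, and the general case follows by taking a functional that norms $y/\|y\|+x$.

\begin{lemma}\label{char}
The following are equivalent:
\begin{enumerate}
\item[(a)] $(X,Y)$ is a Daugavet pair;
\item[(b)] every set $D(y,\eps)$ meets every slice of $B(X)$, that is, its closed convex hull is $B(X)$;
\item[(c)] every set $D(y,\eps)$ is weakly dense in $B(X)$.
\end{enumerate}
\end{lemma}

We also need to express positivity of $\sigma$ through functionals.

\begin{lemma}\label{dense}
Let $T\in\cL(E,F)$ with $F$ separable, and let $0<\delta<\sigma(T,C,x_0)$. There is a non-empty set $K\subset B(F^*)$ such that, for each non-empty relatively weak$^*$ open $V\subset K$, the set
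\[
H(V)=\{x\in C: f(Tx_0-Tx)>\delta\text{ for some }f\in V\}
\]
is weakly dense in $C$.
\end{lemma}

\emph{Proof.} For a countable family $\cU$ of non-empty relatively weakly open subsets of $C$, let $K(\cU)$ consist of those $f\in B(F^*)$ for which every $U\in\cU$ contains a point $x$ with $f(Tx_0-Tx)>\delta$. By the assumption and the Hahn--Banach theorem, $K(\cU)\ne\emptyset$.

Let $(O_j)$ be a countable base of the weak$^*$ topology of $B(F^*)$. For each $O_j$ that misses some $K(\cU)$, select one such family. Let $\cU_0$ be the union of the selected families and $\{C\}$, and put $K=K(\cU_0)$. Then any $O_j$ that meets $K$ meets every $K(\cU)$.

Given $V$, choose $j$ with $\emptyset\ne O_j\cap K\subset V$. If $U\subset C$ is non-empty and relatively weakly open, there is an $f\in O_j\cap K(\cU_0\cup\{U\})$. This $f$ lies in $V$ and shows that $U$ meets $H(V)$.\hfill$\Box$

\bigskip
The sets $H(V)$ are relatively weakly open, so finite intersections of them are dense as well. Also, $K$ may be replaced by any of its non-empty relatively open subsets.

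\begin{proposition}\label{sigmarho}
Every operator $T\in\cL(E,F)$ satisfies $\sigma(T)\le2\rho(T)$.
\end{proposition}

\emph{Proof.} Let $0<\delta<\sigma(T,C,x_0)$ with $C\subset B(E)$ separable, and let $\eps>0$. Passing to the closed spans of $C$ and $T(C)$, we may apply Lemma \ref{dense}. Shrink $K$ so that $|f(Tx_0)-\alpha|<\eps$ on $K$ for some number $\alpha$.

We construct an independent sequence in the sense of Rosenthal \cite{ros}. Put $V_\emptyset=K$. Suppose non-empty relatively open sets $V_s\subset K$, $s\in\{-1,1\}^n$, are given, and pick $f_s\in V_s$. The conditions $f_s(Tx)>\alpha-\eps$ define a weak neighborhood of $x_0$. Choose $x_{n+1}$ in this neighborhood and in all the sets $H(V_s)$. Then both sets
\begin{align*}
V_{s,1}&=\{f\in V_s:f(Tx_{n+1})>\alpha-\eps\},\\
V_{s,-1}&=\{f\in V_s:f(Tx_{n+1})<\alpha+\eps-\delta\}
\end{align*}
are non-empty and relatively open.

Given $a_1,\dots,a_n$, let $s$ be the sequence of their signs, and take $f\in V_s$, $g\in V_{-s}$. We get
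\[
2\Bigl\|\sum a_iTx_i\Bigr\|\ge(f-g)\Bigl(\sum a_iTx_i\Bigr)\ge(\delta-2\eps)\sum|a_i|.
\]
Hence $2\rho(T)\ge\delta-2\eps$.\hfill$\Box$

\begin{theorem}\label{est}
Let $(X,Y)$ be a Daugavet pair and $T\in\cL(X,Y)$. Then
\begin{equation}\label{local}
\|J+T\|\ge1+\|Tx\|-\sigma(T,B(X),x)\qquad\text{for all }x\in B(X),
\end{equation}
and
\begin{equation}\label{global}
\|J+T\|\ge1+\|T\|-\sigma(T)\ge1+\|T\|-2\rho(T).
\end{equation}
\end{theorem}

\emph{Proof.} Fix $x$, $\eps>0$ and non-empty relatively weakly open sets $U_n\subset B(X)$. As in \cite{kssw,akmms}, Lemma \ref{char}(c) lets us choose $x_n\in U_n$ one after another so that
\[
\|Tx+x_1+\dots+x_n\|>\|Tx\|+n-\eps\qquad\text{for all }n.
\]
If $f\in S(Y^*)$ norms this sum, then $f(Tx)>\|Tx\|-\eps$ and $f(x_k)>1-\eps$ for $k\le n$. So each $z\in\conv\{x_1,\dots,x_n\}$ satisfies
\[
\|J+T\|\ge f(z+Tz)>1+\|Tx\|-2\eps-\|Tx-Tz\|.
\]
This proves (\ref{local}).

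To obtain (\ref{global}) we pass to a separable pair, as in \cite[Section 4]{ksw}. Construct increasing countable $\mathbb Q$-linear subspaces $Q_n\subset X$ with $x\in Q_1$ as follows. For each $u\in Q_n\cap B(X)$, $y\in Q_n+TQ_n$ and rational $\eps>0$, put into $Q_{n+1}$ finitely many points of $D(y,\eps)$ having a convex combination within $\eps$ of $u$. Let $X_0=\overline{\bigcup Q_n}$ and $Y_0=\overline{X_0+TX_0}$. By Lemma \ref{char}(b), $(X_0,Y_0)$ is a Daugavet pair. Applying (\ref{local}) to it gives $\|J+T\|\ge1+\|Tx\|-\sigma(T)$. Now take the supremum over $x$ and use Proposition \ref{sigmarho}.\hfill$\Box$

\bigskip
The estimate cannot be improved. For $0\le r\le t$ consider the operator $Tx=-rx+(t-r)x(0)\mathbf 1$ on $C[0,1]$. The Daugavet property gives
\[
\|T\|=t,\qquad\|Id+T\|=|1-r|+t-r.
\]
An isometric copy of $\ell_1$ in $\{x:x(0)=0\}$ shows that $\rho(T)\ge r$. Every sequence in the unit ball has two terms with nearly equal values at $0$, so $\rho(T)\le r$. Therefore both inequalities in (\ref{global}) are equalities when $r\le1$. When $r>1$, the trivial bound $\|J+T\|\ge\|T\|-1$ is attained.

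Shvidkoy's theorem is the case $\rho(T)=0$. If $T(C)$ is SCD, then $\sigma(T,C,x)=0$ for all $x\in C$, because slices of $T(C)$ pull back to slices of $C$. So (\ref{local}) contains the theorem on SCD operators.

Denote by $\cD$ the class of all operators with $\sigma(T)=0$. It contains the hereditary SCD operators, that is, those for which every convex subset of $T(B(E))$ is SCD. It contains the strong Radon--Nikod\'ym operators, since separable Radon--Nikod\'ym sets are SCD \cite{akmms}. If $T'\in\cD$ \emph{majorizes} $T$, meaning that $\|Tx\|\le\|T'x\|$ for all $x$, then $T\in\cD$.

\begin{proposition}\label{isideal}
$\cD$ is a norm closed operator ideal.
\end{proposition}

\emph{Proof.} Finite rank operators belong to $\cD$ by Proposition \ref{sigmarho}. The definition gives $|\sigma(T)-\sigma(T')|\le2\|T-T'\|$. Pulling back weakly open sets, we get $\sigma(GTA)\le\|G\|\sigma(T)\|A\|$.

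For sums we adapt the three-space argument of \cite{akmms}; compare \cite{ks}. Let $T_1,T_2\in\cD$, let $C\subset B(E)$ be separable and convex, and fix $x\in C$ and $\eps>0$. Put
\[
C'=\{u\in C:\|T_2(u-x)\|<\eps\}.
\]
Choose sets $U_n$ witnessing $\sigma(T_1,C',x)<\eps$. After shrinking them, $U_n=C'\cap W_n$ with $W_n$ convex and relatively weakly open in $C$. Pick $u_n\in U_n$, and choose sets $U_{n,m}$ witnessing
\[
\sigma(T_2,W_n,u_n)<\eps-\|T_2(u_n-x)\|.
\]
These sets are relatively weakly open in $C$.

Let $x_{n,m}\in U_{n,m}$ be arbitrary. For each $n$, some $v_n\in\conv\{x_{n,m}:m\in\mathbb N\}$ lies in $C'$, and hence in $U_n$. So some $v\in\conv\{v_n\}\subset C'$ has $\|T_1(v-x)\|<\eps$. Then $\|(T_1+T_2)(v-x)\|<2\eps$, and $\sigma(T_1+T_2)=0$ follows.\hfill$\Box$

\section{The largest ideal.}

This section is devoted to the following converse of Theorem \ref{est}.

\begin{theorem}\label{ideal}
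For $T\in\cL(E,F)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma(T)=0$;
\item[(b)] $GTA$ satisfies (\ref{DE}) for every Daugavet pair $(X,Y)$ and all $A\in\cL(X,E)$, $G\in\cL(F,Y)$.
\end{enumerate}
If $F$ is separable and $\sigma(T)>0$, then (b) fails already for a separable Daugavet space $X=Y$ and operators with $AG=0$.

Consequently, $\cD$ is the largest operator ideal whose members satisfy (\ref{DE}) on all Daugavet pairs.
\end{theorem}

We first bring $T$ to a symmetric form. Products of subsets of $E$ and $F^*$ carry the product of the weak and weak$^*$ topologies.

\begin{lemma}\label{renorm}
Let $F$ be separable and $\sigma(T)>0$. There are equivalent norms on $E$ and $F$ for which $\|T\|=1$ and, for some $\theta<1$, the pairs $(e,\mu)$ with $|\mu(Te)|<\theta$ are dense in $B(E)\times B(F^*)$.
\end{lemma}

\emph{Proof.} Take $C\subset B(E)$, $x_0$, $\delta$ and $K$ as in Lemma \ref{dense}. Shrink $K$ so that $f(Tx_0)$ varies by less than $\delta/4$ over $K$. Put $m=\inf\{f(Tx):x\in C,\ f\in K\}$, and choose $x_1\in C$, $f_0\in K$ with $f_0(Tx_1)<m+\delta/4$. Let $\alpha=f_0(Tx_0)$. Then
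\[
s:=\sup\{|\mu(Te)|:e\in C-C,\ \mu\in\aconv K\}>\alpha-m-\delta/4.
\]
Call $(x,f)\in C\times K$ \emph{low} if $f(Tx_0-Tx)>\delta$. For such a pair, $m\le f(Tx)<\alpha-3\delta/4$. So if $(x,f)$ and $(x',f)$ are both low, then $|f(Tx-Tx')|<s-\delta/2$.

Let $U,U'\subset C$ and $V_1,\dots,V_n\subset K$ be non-empty and relatively open. Choose $x\in U\cap\bigcap_jH(V_j)$, and put $V_j'=\{f\in V_j:(x,f)\text{ is low}\}$. Then choose $x'\in U'\cap\bigcap_jH(V_j')$, and $f_j\in V_j'$ with $(x',f_j)$ low. Every $\mu\in\aconv\{f_1,\dots,f_n\}$ now satisfies $|\mu(Tx-Tx')|\le s-\delta/2$. Thus the pairs with $|\mu(Te)|\le s-\delta/2$ are dense in $(C-C)\times\aconv K$.

As new unit balls take the closure of $C-C+\eta B(E)$ and the weak$^*$ closure of $\aconv K+\eta B(F^*)$. The new norm of $T$ is at least $s$. For small $\eta>0$, the pairs with $|\mu(Te)|<s-\delta/4$ are dense in the product of the new balls. It remains to rescale the norm of $F$.\hfill$\Box$

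\bigskip
We keep these norms and fix a number $\kappa<2$ with
\[
\kappa\ge1+\theta,\qquad\kappa\ge1+1/\kappa.
\]
The space $X$ will be obtained by repeated finite-dimensional extensions, a familiar way of producing Daugavet spaces (see \cite{kw,ham}). What we have to add is the inequality $\|Id+GTA\|\le\kappa$. To keep it we allow the norms to decrease from step to step, and we protect finitely many functionals at each step.

A \emph{stage} $(M,A,P,\Phi)$ consists of a vector space $M$ containing $F$, a linear map $A:M\to E$ vanishing on $F$, a finite set $P$ which together with $F$ spans $M$, and a finite set $\Phi$ of linear functionals on $M$. With $p$ denoting the Minkowski functional of $\aconv(B(F)\cup P)$, we require:
\begin{enumerate}
\item[(S1)] $\|Av\|\le1$ and $p(v+TAv)\le\kappa$ for $v\in P$;
\item[(S2)] $|\varphi|\le1$ on $B(F)\cup P$ for $\varphi\in\Phi$.
\end{enumerate}
It follows that, for all $v\in M$ and $\varphi\in\Phi$,
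\begin{equation}\label{stage}
\|Av\|\le p(v),\qquad p(v+TAv)\le\kappa p(v),\qquad|\varphi(v)|\le p(v).
\end{equation}
A stage $(M',A',P',\Phi')$ \emph{extends} this one if $M'\supset M$, $P'\supset P$, $A'$ extends $A$, and each member of $\Phi$ has an extension in $\Phi'$. In that case $p'\le p$ on $M$.

\begin{lemma}\label{step}
Let a stage be given, together with $x,y\in M$, $p(y)<1$, and $0<\eps<1$. There are an extension of the stage, finitely many $z_i\in P'$ and $\psi_i\in\Phi'$, and convex coefficients $\lambda_i$ such that
\[
p'\Bigl(y-\sum\lambda_iz_i\Bigr)\le\eps,\qquad\psi_i(z_i)=1,\qquad\psi_i(x)>(1-\eps)p(x)-\eps.
\]
\end{lemma}

\emph{Proof.} Take a linear functional $\psi$ on $M$ with $|\psi|\le(1-\eps)p$ and $\psi(x)=(1-\eps)p(x)$. Put $\mu_0=\psi|_F\in B(F^*)$. For $\mu\in B(F^*)$, let $\psi^\mu$ equal $\mu$ on $F$ and $\psi$ on a fixed algebraic complement of $F$. Since $P$ is finite, $\mu_0$ has a relative weak$^*$ neighborhood $O$ in $B(F^*)$ such that
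\[
|\psi^\mu|\le p\quad\text{and}\quad\psi^\mu(x)>(1-\eps)p(x)-\eps\qquad(\mu\in O).
\]
Put $e=Ay\in B(E)$. Fix an integer $L\ge2/\eps$ and a number $\eta>0$ with $\eta\le\eps(\kappa-1)$ and $\kappa p(y)+2\eta\le\kappa$.

For $l=1,\dots,L$ in turn, we choose a new finite index set $I_l$, together with $e_i\in B(E)$, $\mu_i\in O$ and $\lambda_i\ge0$ for $i\in I_l$. Writing $I_{<l}=I_1\cup\dots\cup I_{l-1}$, we require:
\begin{enumerate}
\item[(i)] $|\mu_i(Te_i)|<\theta$;
\item[(ii)] $|\mu(Te_i-Te)|<\eta$ if $\mu$ is $\mu_0$, or $\varphi|_F$ with $\varphi\in\Phi$, or $\mu_j$ with $j\in I_{<l}$;
\item[(iii)] $|(\mu_i-\mu_0)(Te_j-Te)|<\eta$ for $j\in I_{<l}$;
\item[(iv)] $\sum_{i\in I_l}\lambda_i=1/L$ and $\|e-L\sum_{i\in I_l}\lambda_ie_i\|<\eta$.
\end{enumerate}
This is possible. Indeed, (ii) and (iii) describe a neighborhood of $(e,\mu_0)$. By Lemma \ref{renorm}, $e$ is in the weak closure of the set of vectors $e_i$ for which some $\mu_i\in O$ gives (i)--(iii). Mazur's theorem then yields (iv). From (ii) and (iii) we get
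\begin{equation}\label{cross}
|\mu_i(Te_j-Te)|<2\eta\quad\text{if $i$ and $j$ lie in different sets $I_l$.}
\end{equation}

Adjoin to $M$ new linearly independent vectors $z_i$, one for each index, and set $A'z_i=e_i$. Let $P'$ consist of $P$ and the vectors
\[
z_i,\qquad w_i=\frac{z_i+Te_i}{\kappa},\qquad r=\frac1\eps\Bigl(y-\sum_i\lambda_iz_i\Bigr).
\]
Condition (S1) holds, since $z_i+TA'z_i=\kappa w_i$, since $p'(w_i+TA'w_i)\le1+1/\kappa$, and since $\|A'r\|\le\eta/\eps\le\kappa-1$.

Extend each $\varphi\in\Phi$ by $\varphi(z_i)=\varphi(y)$. Then $|\varphi(z_i)|\le1$ and $\varphi(r)=0$. By (ii) and (\ref{stage}),
\[
|\varphi(z_i+Te_i)|\le|\varphi(y+TAy)|+\eta\le\kappa p(y)+\eta\le\kappa.
\]

For $i\in I_l$, extend $\psi^{\mu_i}$ to a functional $\psi_i$ by
\[
\psi_i(z_i)=1,\qquad\psi_i(z_j)=0\ \ (j\in I_l\setminus\{i\}),\qquad\psi_i(z_j)=\psi^{\mu_i}(y)\ \ (j\notin I_l).
\]
In these three cases $|\psi_i(z_j+Te_j)|$ is at most $1+\theta$, $1$ and $\kappa p(y)+2\eta$ respectively, by (i), (\ref{stage}) and (\ref{cross}). So $|\psi_i(w_j)|\le1$ for all $j$. Finally,
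\[
|\psi_i(r)|\le\frac1\eps\sum_{j\in I_l}\lambda_j|\psi_i(y)-\psi_i(z_j)|\le\frac2{L\eps}\le1.
\]
Let $\Phi'$ consist of all the functionals just defined. Then (S2) holds, and the lemma follows.\hfill$\Box$

\bigskip
\emph{Proof of Theorem \ref{ideal}.} The implication (a)$\Rightarrow$(b) follows from Theorem \ref{est} and Proposition \ref{isideal}.

Let $\sigma(T)>0$, and assume first that $F$ is separable. We use the norms of Lemma \ref{renorm}. Choose $e_0\in B(E)$ and $\mu\in B(F^*)$ with $\mu(Te_0)>\kappa-1$. The initial stage is
\[
M_0=F\oplus\mathbb Rz_0,\qquad Az_0=e_0,\qquad P_0=\{z_0,(z_0+Te_0)/\kappa\},\qquad\Phi_0=\{\varphi_0\},
\]
where $\varphi_0|_F=\mu$ and $\varphi_0(z_0)=0$.

We build successive extensions, with spaces $M_n$ and seminorms $p_n$, and choose increasing countable $p_n$-dense sets $Q_n\subset M_n$. Let $Q=\bigcup Q_n$. By diagonal enumeration, each triple $(x,y,1/k)$ with $x,y\in Q$ and $k\ge2$ is considered at infinitely many steps. When it is considered at step $n$ and $p_n(y)<1$, we apply Lemma \ref{step} to it. Otherwise we leave the stage unchanged.

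Let $p=\lim p_n$ on $\bigcup M_n$, and let $X$ be the completion of the quotient of this space by the kernel of $p$. The image of $Q$ is dense in $X$. The maps $A$ induce a contraction $A:X\to E$, and the inclusion of $F$ induces a contraction $G:F\to X$. Clearly $AG=0$. Each functional introduced at some stage is extended through all later stages, so it defines an element of $B(X^*)$. Hence, by (\ref{stage}),
\[
\|Id+GTA\|\le\kappa<1+\varphi_0(GTAz_0)\le1+\|GTA\|.
\]

To see that $X$ is a Daugavet space, take $x\in Q$ and a slice $S$ of $B(X)$. The slice contains some $y\in Q$ with $\|y\|<1$. Then $p_n(y)<1$ for large $n$, so Lemma \ref{step} was applied to $x$ and $y$ with arbitrarily small $\eps$. For small $\eps$ the vector $\sum\lambda_iz_i$ lies in $S$, and therefore so does some $z_i$. Moreover,
\[
\|x+z_i\|\ge\psi_i(x+z_i)>1+(1-\eps)\|x\|-\eps.
\]
Since $Q$ is dense, Lemma \ref{char}(b) applies. This settles the separable case.

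For arbitrary $F$, choose separable subspaces $E_0\subset E$ and $F_0\supset T(E_0)$ of $F$ such that the restriction $T_0:E_0\to F_0$ has $\sigma(T_0)>0$. Construct $X$, $A$ and $G_0:F_0\to X$ for $T_0$. Embed $X$ isometrically into $\ell_\infty$ and extend $G_0$ to $G:F\to\ell_\infty$. By the renorming theorem of \cite[Section 4]{shv}, any space containing a Daugavet space $X$ has an equivalent norm, unchanged on $X$, with which it forms a Daugavet pair with $X$. Let $Y$ be $\ell_\infty$ with such a norm. Then $GTA=JG_0T_0A$ fails (\ref{DE}).

Finally, every member of an ideal satisfying (\ref{DE}) on all Daugavet pairs has property (b), and so belongs to $\cD$.\hfill$\Box$

\bigskip
Taking $T=Id_E$, we obtain a characterization of SCD spaces.

\begin{corollary}\label{scd}
A separable Banach space $E$ is SCD if and only if every operator on a Daugavet space that factors through $E$ satisfies the Daugavet equation.\hfill$\Box$
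\end{corollary}

\noindent\textbf{Problem.} Is every operator in $\cD$ with separable domain majorized by a hereditary SCD operator? We do not know whether this alternative description of $\cD$ is valid.

\section{An operator fixing only subspaces of $\ell_1$.}

Results i) and iii) of the Introduction suggest that an operator failing (\ref{DE}) should fix a Daugavet space. We show that it need not fix more than Shvidkoy's theorem provides.

\begin{theorem}\label{example}
There are a separable Daugavet space $X$ and an operator $T\in\cL(X,X)$ with $T^2=0$ and $\|Id+T\|<1+\|T\|$ such that:
\begin{enumerate}
\item[(a)] every subspace of $X$ on which $T$ is bounded below embeds isomorphically into $\ell_1$;
\item[(b)] $T$ factors through a space with an unconditional basis, and so is a pointwise unconditionally convergent sum of operators of rank at most one.
\end{enumerate}
\end{theorem}

By Theorem \ref{ideal} it suffices to find a suitable operator with positive $\sigma$ between any two separable spaces. Put $n_0=1$ and, for $k\ge1$,
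\[
\Lambda_k=\prod_{j\le k}2^j,\qquad m_k=4^k\Lambda_k^2(n_0+\dots+n_{k-1})^2,\qquad n_k=4^km_kn_{k-1}.
\]
Let $\cP_k$ be the partition of $[0,1)$ into $n_k$ equal half-open intervals. We call them the intervals of \emph{level} $k$, and put $\cP=\bigcup_{k\ge1}\cP_k$. A family $\cA\subset\cP$ is \emph{admissible} if its members are pairwise disjoint and of different levels.

Let $W$ be the completion of the finitely supported families $(a_I)_{I\in\cP}$ in the norm $\sup_\cA\sum_{I\in\cA}|a_I|$, the supremum being taken over admissible families. The unit vectors form an unconditional basis of $W$. Define
\[
R:L_1[0,1]\to W,\qquad Rg=\Bigl(\int_Ig\Bigr)_{I\in\cP}.
\]
An admissible family of levels above $k$ covers measure at most $\sum_{l>k}1/n_l$. Hence $Rg$ does belong to $W$, and $\|R\|\le1$.

The mechanism of the next lemma is close to that of \cite{lp}.

\begin{lemma}\label{Rbad}
$\sigma(R)\ge2/3$.
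\end{lemma}

\emph{Proof.} Let $C$ be the set of probability densities, and let $U\subset C$ be non-empty and relatively weakly open. For any sufficiently large $k$, the set $U$ contains a density $g$ that is constant on the intervals of level $k$. For $l=k+1,\dots,k+N$ choose $I_l\in\cP_l$ independently, each $I$ being taken with probability $\int_Ig$. Put $h=N^{-1}\sum_ln_l\chi_{I_l}$. For $u\in L_\infty$, the random variable $\int uh$ has mean $\int ug$ and variance at most $\|u\|_\infty^2/N$. So $h\in U$ with positive probability when $N$ is large.

Given a sequence $(U_n)$, we can therefore choose densities $h_n\in U_n$ of this form using each level at most once in total. Let $D$ be the union of all the intervals used. Its measure is at most $\sum_{l\ge1}1/n_l\le1/3$, and the maximal intervals used form an admissible family with union $D$. For $h\in\conv\{h_n\}$ we get $\|R(h-\mathbf 1)\|\ge\int_D(h-\mathbf 1)\ge2/3$.\hfill$\Box$

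\bigskip
Call $\cS\subset\cP$ \emph{thin} if the lengths of its members have a finite sum. Let $E_\cS$ be the conditional expectation onto the $\sigma$-algebra generated by $\cS$, and put $q_\cS(g)=\|E_\cS g\|_1$. Almost every point lies in only finitely many members of a thin family. Sorting points by the smallest such member, if there is one, shows that the $\sigma$-algebra is purely atomic. So the range of $E_\cS$ embeds isometrically into $\ell_1$.

If $\cS\subset\cS'$ and $D$ is the union of $\cS'\setminus\cS$, the two $\sigma$-algebras have the same trace outside $D$. Testing against functions bounded by $1$ gives
\begin{equation}\label{q1}
q_\cS(g)\le q_{\cS'}(g)\le q_\cS(g)+2\int_D|g|.
\end{equation}
Also, for every admissible $\cA$,
\begin{equation}\label{q2}
\sum_{I\in\cA\cap\cS}\Bigl|\int_Ig\Bigr|\le q_\cS(g).
\end{equation}

\begin{proposition}\label{Rsmall}
Let $Z\subset L_1$ be a subspace and $0<c\le1$. If $\|Rg\|\ge c\|g\|$ on $Z$, then there is a thin family $\cS_0$ with $q_{\cS_0}(g)\ge c^2\|g\|/8$ on $Z$. In particular, $Z$ embeds into $\ell_1$.
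\end{proposition}

\emph{Proof.} Fix $k_0$ with $\tau:=2^{-k_0}\le c^2/32$. Let $\Sigma$ be the set of families $\cS\subset\cP$ that contain all intervals of level at most $k_0$, and at most $m_k$ intervals of each level $k>k_0$. These families are thin.

\smallskip\emph{Step 1.} We claim that for any $g_1,\dots,g_N\in S(Z)$ and convex coefficients $\nu_i$ there is an $\cS\in\Sigma$ with
\[
\bar q:=\sum_i\nu_iq_\cS(g_i)\ge c^2/4.
\]
Define $\cS$ by including an interval $I$ of level $k>k_0$ exactly when $\sum_i\nu_i\int_I|g_i|\ge1/m_k$. We will estimate $\bar q$ by testing $R$ on a random combination of the $g_i$.

For each $i$ take a finite admissible family with $\sum_I|\int_Ig_i|\ge c-\tau$. Delete its members that lie in $\cS$. Then delete each remaining $I$, of level $k$ say, for which $\int_I|g_i|<2^{-k}$. Of the rest, keep those on which the integral of $g_i$ has the dominant sign. After replacing $g_i$ by $-g_i$ if necessary, (\ref{q2}) shows that the resulting family $\cA_i$ satisfies
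\begin{equation}\label{mass}
\sum_{I\in\cA_i}\int_Ig_i\ge\frac{c-q_\cS(g_i)}2-\tau.
\end{equation}
By the definition of $\cS$ and the second deletion,
\begin{equation}\label{spread}
\sum_{i:\,I\in\cA_i}\nu_i\le2^k/m_k\qquad(I\in\cP_k).
\end{equation}

Form a random family $\cR$ by including each interval of each level $k>k_0$ independently with probability $2^{-k}$. Put $w_{i,l}=2^l\chi_{\{I\in\cR\}}$ if $\cA_i$ has a member $I$ of level $l$, and $w_{i,l}=1$ otherwise. Let
\[
w_i^{(k)}=\prod_{l\le k}w_{i,l}\le\Lambda_k,\qquad w_i=\prod_lw_{i,l},\qquad h=\sum_i\nu_iw_ig_i\in Z.
\]

We have $\mathbb Ew_i=1$, and weighting by $w_i$ amounts to conditioning on $\cR\supset\cA_i$. This conditioning does not change the probabilities of the other intervals. So, if $D$ is the union of $\cR$,
\[
\mathbb E\Bigl(w_i\int_Dg_i\Bigr)\ge\sum_{I\in\cA_i}\int_Ig_i-\sum_{k>k_0}2^{-k}.
\]
Together with (\ref{mass}) this gives
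\begin{equation}\label{lower}
\mathbb E\|h\|\ge\mathbb E\int_Dh\ge\frac{c-\bar q}2-2\tau.
\end{equation}

On the other hand, $\mathbb Eq_\cS(h)\le\bar q$, and by (\ref{q2})
\[
\|Rh\|\le q_\cS(h)+\sum_{k>k_0}\ \max_{I\in\cP_k\setminus\cS}\int_I|h|.
\]
Fix $I\in\cP_k\setminus\cS$. Writing $w_i=w_i^{(k)}+\sum_{l>k}w_i^{(l-1)}(w_{i,l}-1)$, we obtain
\[
\int_I|h|\le\frac{\Lambda_k}{m_k}+\sum_{l>k}|Y_{I,l}|,
\]
where
\[
Y_{I,l}=\sum_{I'\in\cP_l}b_{I'}\bigl(2^l\chi_{\{I'\in\cR\}}-1\bigr),\qquad b_{I'}=\sum_{i:\,I'\in\cA_i}\nu_iw_i^{(l-1)}\int_I|g_i|.
\]
The non-negative coefficients $b_{I'}$ depend only on the part of $\cR$ of levels below $l$. Their sum is at most $\Lambda_{l-1}$, and by (\ref{spread}) each is at most $\Lambda_l/m_l$. By independence,
\[
\mathbb EY_{I,l}^2\le2^l\,\mathbb E\sum_{I'}b_{I'}^2\le\Lambda_l^2/m_l.
\]
Summing over all $I$ of level below $l$, and then over $l$, we get
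\begin{equation}\label{upper}
\mathbb E\|Rh\|\le\bar q+\sum_{k>k_0}\frac{\Lambda_k}{m_k}+\sum_{l>k_0}(n_1+\dots+n_{l-1})\frac{\Lambda_l}{\sqrt{m_l}}\le\bar q+2\tau.
\end{equation}
Since $\|Rh\|\ge c\|h\|$, inequalities (\ref{lower}) and (\ref{upper}) yield $\frac32\bar q\ge c^2/2-4\tau\ge3c^2/8$. This proves the claim.

\smallskip\emph{Step 2.} The set $\Sigma$ is compact in the product topology. For each $g$, the function $\cS\mapsto q_\cS(g)$ is continuous on $\Sigma$, by (\ref{q1}) and the convergence of $\sum m_k/n_k$. By Step 1, the convex hull of these functions, for $g\in S(Z)$, misses the open convex set $\{u\in C(\Sigma):\max u<c^2/4\}$. Separation gives a probability measure $\lambda$ on $\Sigma$ with
\[
\int_\Sigma q_\cS(g)\,d\lambda(\cS)\ge c^2/4\qquad(g\in S(Z)).
\]

Let $\cS_0$ contain an interval $I$ of level $k$ exactly when $\lambda\{\cS:I\in\cS\}\ge2^{-k}$. It contains all intervals of level at most $k_0$, and at most $2^km_k$ intervals of level $k>k_0$. So it is thin. By (\ref{q1}),
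\[
q_\cS(g)\le q_{\cS\cup\cS_0}(g)\le q_{\cS_0}(g)+2\sum_{I\in\cS\setminus\cS_0}\int_I|g|.
\]
Integrating with respect to $\lambda$, we obtain $c^2/4\le q_{\cS_0}(g)+2\tau$ for $g\in S(Z)$. This finishes the proof.\hfill$\Box$

\bigskip
\emph{Proof of Theorem \ref{example}.} By Lemma \ref{Rbad} and Theorem \ref{ideal}, there are a separable Daugavet space $X$ and operators $A:X\to L_1$, $G:W\to X$ with $AG=0$ such that $T=GRA$ fails (\ref{DE}). Clearly $T^2=0$, and (b) holds. If $T$ is bounded below on a subspace $Z$, then $A$ is bounded below on $Z$ and $R$ is bounded below on $A(Z)$. Proposition \ref{Rsmall} now gives (a).\hfill$\Box$

\bigskip
Subspaces of $\ell_1$ have the Radon--Nikod\'ym property, which Daugavet spaces never have \cite{woj}. So $T$ fixes no Daugavet space. Since narrow operators satisfy (\ref{DE}) and finite rank operators are narrow \cite{ksw}, part (b) also shows that a pointwise unconditional sum of narrow operators need not be narrow. On $C(K)$-spaces this cannot happen \cite{bkssw}.

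Finally, we can list the spaces that may take the place of $\ell_1$ in Shvidkoy's theorem.

\begin{corollary}
For a Banach space $Z$ the following are equivalent:
\begin{enumerate}
\item[(a)] on every Daugavet space, each operator that fixes no copy of $Z$ satisfies the Daugavet equation;
\item[(b)] $Z$ embeds isomorphically into $\ell_1$.
\end{enumerate}
\end{corollary}

\emph{Proof.} Under (b), an operator fixing no copy of $Z$ has $\rho=0$, and Theorem \ref{est} applies. If (b) fails, the operator of Theorem \ref{example} fixes no copy of $Z$.\hfill$\Box$

\end{document}
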